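\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}

\title{Bounded Blow-Ups of Regular Bipartite Graphs are Common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{common} if the random red/blue colouring of a large complete graph asymptotically minimizes the number of its monochromatic copies. Sidorenko's Conjecture would have implied that all bipartite graphs are common, but it was recently disproved. We show that there is an absolute constant $m$ such that the $m$-fold blow-up of every regular bipartite graph, of any order and degree, is common. More generally, for each $p>0$, an arbitrary bipartite graph satisfies Sidorenko's inequality at all edge densities at least $p$ once it has been blown up by a factor proportional to the ratio of its maximum degree to its average degree. Multicolour and off-diagonal commonality follow. The proof combines entropy, the Local Lemma and a replica argument from the theory of spin glasses.
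\end{abstract}

\section{Introduction}

By a \emph{graphon} we mean a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a graph $H$ with $v(H)$ vertices and $e(H)$ edges, the \emph{homomorphism density} of $H$ in $W$ is
\[t(H,W):=\E\prod_{ab\in E(H)}W(x_a,x_b),\]
where the points $x_a$ are independent and uniform. All graphs $H$ in this paper have at least one edge. One calls $H$ \emph{common} if $t(H,W)+t(H,1-W)\geq 2^{1-e(H)}$ for all $W$, which says that no red/blue colouring of a large complete graph has substantially fewer monochromatic copies of $H$ than a random one. Goodman~\cite{Goodman} proved that $K_3$ is common. The conjectures of Erd\H{o}s~\cite{Erdos} and of Burr and Rosta~\cite{BR}, that all cliques and all graphs are common, were refuted by Thomason~\cite{Thomason} and Sidorenko~\cite{Sid89}. It is now known that common graphs are $K_4$-free~\cite{JST} and that their chromatic number is unbounded~\cite{KVW}.

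For bipartite graphs, commonality has mostly been approached through the inequality
\begin{equation}\label{eq:Sid}
t(H,W)\geq t(K_2,W)^{e(H)}.
\end{equation}
Sidorenko~\cite{Sid93} conjectured that \eqref{eq:Sid} holds for all bipartite $H$ and all $W$, and a graph for which it always holds is common. The conjecture was disproved in September 2026 by a graph with $35$ vertices and $66$ edges~\cite{OpenAI}. By a theorem of Kr\'al', Noel, Norin, Volec and Wei~\cite{KNNVW}, the analogue of commonality for sufficiently many colours therefore fails for some bipartite graph. Whether every bipartite graph is common in two colours remains open; see, e.g.,~\cite{Chen}. The difference is that commonality only needs \eqref{eq:Sid} when $t(K_2,W)$ is bounded away from zero.

The standard proofs of \eqref{eq:Sid} depend on the global structure of $H$. They use a vertex complete to the opposite side~\cite{CFS,LS}, a tree-like decomposition~\cite{CKLL,Szegedy} or a large group of symmetries~\cite{Hatami,CL17}. Gluing along trees is also the source of the non-bipartite common graphs of Grzesik, Lee, Lidick\'y and Volec~\cite{GLLV} and of Behague, Morrison and Noel~\cite{BMN}. Two results apply to all bipartite graphs. Lov\'asz~\cite{Lovasz} proved \eqref{eq:Sid} for graphons in a neighbourhood of a constant whose radius is exponentially small in $e(H)$. Conlon and Lee~\cite{CL21}, in the work closest to this paper, proved that \eqref{eq:Sid} holds for all $W$ after each vertex on one side of $H$ is replaced by a suitable number of twins. The number they need grows with the order of $H$.

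We show that, for dense $W$, the number of twins need not grow with either the order or the degrees of $H$. Let $H[m]$ be the \emph{$m$-fold blow-up} of $H$, in which each vertex becomes an independent set of size $m$ and each edge becomes a copy of $K_{m,m}$.

\begin{thm}\label{th:common}
There is an absolute constant $m$ such that $H[m]$ is common for every regular bipartite graph $H$.
\end{thm}

Nothing is assumed about the structure of $H$; for example, it may be a random regular bipartite graph of any degree. Theorem~\ref{th:common} is a special case of our main result. Write $\kappa(H)$ for the maximum degree of $H$ divided by its average degree.

\begin{thm}\label{th:main}
For every $p\in(0,1)$ there exists $m_0(p)$ with the following property. Let $H$ be a bipartite graph, let $m\geq m_0(p)\kappa(H)$ be even and let $F=H[m]$. Then every graphon $W$ with $t(K_2,W)\geq p$ satisfies
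\[t(F,W)\geq t(K_2,W)^{e(F)},\]
and equality holds only if $W$ is constant almost everywhere.
\end{thm}

The theorem also gives the off-diagonal form of commonality introduced by Behague, Morrison and Noel~\cite{Pairs,BMN}, in any number of colours. For $k=2$, inequality \eqref{eq:tuple} is their definition of a \emph{$(p_1,p_2)$-common} pair.

\begin{cor}\label{cor:tuple}
Let $k\geq2$ and let $p_1,\dots,p_k>0$ have sum $1$. For each $i$, let $F_i=H_i[m_i]$, where $H_i$ is bipartite and $m_i\geq m_0(p_i/2)\kappa(H_i)$ is even. If $W_1,\dots,W_k$ are graphons with sum $1$, then
\begin{equation}\label{eq:tuple}
\sum_{i=1}^k\frac{t(F_i,W_i)}{e(F_i)p_i^{e(F_i)-1}}\geq\sum_{i=1}^k\frac{p_i}{e(F_i)},
\end{equation}
and equality holds only if $W_i=p_i$ almost everywhere for each $i$.
\end{cor}

These results do not decide whether all bipartite graphs are common, since the proof needs the twins. Their role is as follows. We bias each pair of twins on one side towards pairs of points with large codegree. The gain from this bias is measured by a high moment of the codegree function of $W$. If that moment is large, then the gain pays for the error in a familiar entropy argument. If it is small, then the gain may be extremely small, and all losses have to be smaller still. In this case we map the other side at random and condition on the event that no common neighbourhood is too small. The main difficulty is to show that this conditioning is cheap, which requires a lower tail bound that does not follow from moments alone.

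Section~\ref{sec:reduction} collects our tools and reduces Theorem~\ref{th:main} to a statement about kernels with large minimum degree. Section~\ref{sec:entropy} treats a large codegree moment. For a small one, we prove moment estimates in Section~\ref{sec:moments} and the lower tail bound in Section~\ref{sec:tail}. The proofs are completed in Section~\ref{sec:twins}, and Section~\ref{sec:concl} contains some open problems.

\section{Preliminaries and a Reduction}
\label{sec:reduction}

Logarithms are natural. We use two standard probabilistic results. The first is the martingale form of Rosenthal's Inequality.

\begin{lem}[Burkholder~\cite{Burkholder}]\label{lem:Rosenthal}
For each $r\geq2$ there is a constant $c_r$ such that every sequence of martingale differences $X_1,\dots,X_n$, adapted to a filtration $(\mathcal F_l)$, satisfies
\[\E\Big|\sum_{l}X_l\Big|^r\leq c_r\,\E\Big(\sum_l\E[X_l^2\mid\mathcal F_{l-1}]\Big)^{r/2}+c_r\sum_l\E|X_l|^r.\]
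\end{lem}

The second is the Local Lemma of Erd\H{o}s and Lov\'asz~\cite{EL}, together with its usual consequence for the conditional distribution. It is obtained from~\cite[Theorem~1.1]{HSS} by giving each event the weight $2\eta$.

\begin{lem}\label{lem:LLL}
Let $\mathcal E_1,\dots,\mathcal E_n$ be events of probability at most $\eta$ in a product space, where $\mathcal E_j$ is determined by a set $S_j$ of coordinates. Suppose that each $S_j$ meets at most $N$ of the sets $S_1,\dots,S_n$, where $N\geq1$ and $4N\eta\leq1$. Then, with probability at least $(1-2\eta)^n$, none of the events occurs. Conditionally on this, the law of the coordinates in $S_j$ has density at most $1+4N\eta$ with respect to their original law.
\end{lem}

Homomorphism densities are defined in the same way for a bounded symmetric function $f$ on the square of any probability space $(\Omega,\nu)$. The next lemma discards points of low degree.

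\begin{lem}\label{lem:clean}
Let $F$ be a graph with average degree $s$ and let $W$ be a graphon with $t(K_2,W)\geq p>0$. There exist a probability space $(\Omega,\nu)$, a symmetric function $f:\Omega^2\to[0,1/p]$ of mean $1$ and a number $Q\geq t(K_2,W)^{e(F)}$ such that
\[t(F,W)\geq Q\cdot t(F,f)\qquad\text{and}\qquad\E_yf(x,y)\geq 1-1/s\quad\text{for all }x\in\Omega.\]
If $Q=t(K_2,W)^{e(F)}$ and $f=1$ almost everywhere, then $W$ is constant almost everywhere.
\end{lem}

\begin{proof}
For measurable $\varphi:[0,1]\to[0,1]$ with $|\varphi|:=\int\varphi>0$, put
\[q(\varphi):=|\varphi|^{-2}\iint W(x,y)\varphi(x)\varphi(y)\,dx\,dy,\qquad Q(\varphi):=|\varphi|^{v(F)}q(\varphi)^{e(F)},\]
and put $Q(0):=0$. These functions $\varphi$ form a weakly compact subset of $L^2$. Since $W$ is a compact operator and $Q(\varphi)\leq|\varphi|^{v(F)}$, the functional $Q$ is weakly continuous on this set. Let $\varphi$ be a maximizer, taking $\varphi=1$ if possible. Then $Q:=Q(\varphi)\geq Q(1)=t(K_2,W)^{e(F)}$, and hence $q(\varphi)\geq p$.

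Let $\nu$ have density $\varphi/|\varphi|$ and let $f:=W/q(\varphi)$. As $\varphi\leq1$, we have $t(F,W)\geq Q\cdot t(F,f)$. For a measurable set $S$, the derivative of $\log Q((1-\varepsilon\one_S)\varphi)$ at $\varepsilon=0$ is non-positive. That is,
\[(v(F)-2e(F))\nu(S)+2e(F)\int_S\E_yf(x,y)\,d\nu(x)\geq0.\]
Thus $\E_yf(x,y)\geq1-1/s$ on a set $\Omega$ of full $\nu$-measure. Finally, $Q=Q(1)$ implies $\varphi=1$, which gives the last assertion.
\end{proof}

We now fix the notation for the rest of the paper. Let $p$, $H$, $m$ and $F=H[m]$ be as in Theorem~\ref{th:main}. Deleting isolated vertices of $H$ changes no densities and does not increase $\kappa(H)$, so we assume that there are none. Let $\Delta$ and $\bar d$ be the maximum and average degrees of $H$. Then $\kappa:=\Delta/\bar d$ satisfies $1\leq\kappa\leq\Delta$. Put $L:=1/p$. Choose an integer $M$ that is large in terms of $p$, and then choose $m_0(p)$ large in terms of $M$. Define
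\[\ell:=\left\lfloor\frac{m}{M^4\kappa}\right\rfloor,\qquad \beta:=\frac m\ell,\qquad d:=\ell\Delta,\qquad\theta:=Md,\qquad\sigma:=M^3d.\]
Both $\ell$ and $d$ are as large as we please in terms of $M$. We have $M^4\kappa\leq\beta\leq2M^4\kappa$, and the average degree of $F$ is
\[s:=m\bar d=\beta d/\kappa\geq M^4d.\]
\emph{The letter $C$ denotes a positive constant which may change from line to line and depends only on $p$. In particular, it does not depend on $M$.}

Let $J$ be obtained from $H$ by replacing each vertex on one side by $m/2$ twins and each vertex on the other side by $\ell$ twins. Call the resulting sides $A$ and $B$, respectively. Each $a\in A$ has degree $d_a$ with $1\leq d_a\leq d$. Each $b\in B$ has degree at most $m\Delta/2=\beta d/2\leq M^4\Delta d\leq d^2$. The average degree $\delta:=e(J)/|A|$ on the side $A$ satisfies
\begin{equation}\label{eq:delta}
\delta\geq\max\{1,\ell\bar d/2\}=\max\{1,d/(2\kappa)\}.
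\end{equation}

Let $(\Omega,\nu)$ and $f$ be as in Lemma~\ref{lem:clean}. Unless stated otherwise, points of $\Omega$ are independent with law $\nu$, and densities and norms $\|\cdot\|_j$ refer to powers of $\nu$. For a pair $z=(x,x')$, write $f(z,y):=f(x,y)f(x',y)$. Each vertex of $A$ stands for two twins in $F$, so
\begin{equation}\label{eq:Lambda}
t(F,f)=\E\Lambda^\beta,\qquad\text{where}\quad\Lambda:=\prod_{b\in B}\Lambda_b,\quad\Lambda_b:=\E_y\prod_{a\in N_J(b)}f(z_a,y).
\end{equation}
Here $\beta$ need not be an integer. Define the degree function, the codegree function and its moments by
\[u(x):=\E_yf(x,y),\qquad K(z):=\E_yf(z,y),\qquad Z_t:=\E K^t.\]
The function $\log Z_t$ is convex and $(\log Z_t)/t$ is non-decreasing for $t>0$. Also $Z_1=\E u^2\geq1$, so $Z_t$ is non-decreasing and at least $1$ for $t\geq1$.

By Lemma~\ref{lem:clean}, Theorem~\ref{th:main} follows from the next two propositions.

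\begin{prop}\label{prop:large}
If $Z_\sigma\geq2$, then $t(F,f)>1$.
\end{prop}

\begin{prop}\label{prop:small}
If $Z_\sigma<2$, then $t(F,f)\geq1$, with equality only if $f=1$ almost everywhere.
\end{prop}

\section{Entropy and Large Codegree Moments}
\label{sec:entropy}

For a probability density $P$, let $\KL(P):=\E[P\log P]$. This quantity is non-negative and convex in $P$. On a product space, it is at least the sum of the corresponding quantities for the marginals. The following proof is a weighted version of the argument of Li and Szegedy~\cite{LS} for graphs with a vertex complete to the opposite side, a case first settled by Conlon, Fox and Sudakov~\cite{CFS}.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Consider the probability density $\omega(z,y):=K(z)^{\sigma-1}f(z,y)/Z_\sigma$. Its first marginal is $\omega_1=K^\sigma/Z_\sigma$; let $\omega_2$ be its second marginal. Put $\alpha:=\E[\omega_1\log K]$. Since $\KL(\omega_1)=\sigma\alpha-\log Z_\sigma$ is non-negative, we have $\sigma\alpha\geq\log2$.

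Sample $y$ with density $\omega_2$. Given $y$, sample the pairs $z_a$ for $a\in A$ independently with density $\omega(\cdot,y)/\omega_2(y)$. Write $\E_*$ for expectation in this experiment and $P$ for the density of $(z_a:a\in A)$. By convexity,
\[\KL(P)\leq|A|\big(\KL(\omega)-\KL(\omega_2)\big)\leq|A|(\sigma\alpha+2\log L).\]

Fix $b\in B$ of degree $j\geq1$, and let $P_b$ be the density of $(z_a:a\in N_J(b))$. The joint density of these pairs and $y$ is $R_b=\omega_2(y)^{1-j}\prod_a\omega(z_a,y)$. By the definition of $\Lambda_b$,
\[\E_*\left[\frac{P_b\prod_af(z_a,y)}{\Lambda_bR_b}\right]\leq1.\]
We apply Jensen's Inequality and use $f(z,y)/\omega(z,y)=K(z)/\omega_1(z)$ to get
\[\E_*\log\Lambda_b\geq j\big(\alpha-\KL(\omega_1)\big)+(j-1)\KL(\omega_2)+\KL(P_b)\geq j\alpha.\]
By \eqref{eq:Lambda} and another application of Jensen's Inequality,
\[\log t(F,f)\geq\beta\,\E_*\log\Lambda-\KL(P)\geq|A|\big(\beta\delta\alpha-\sigma\alpha-2\log L\big).\]
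By \eqref{eq:delta}, $\beta\delta\geq s/2\geq M\sigma/2$. So the last bracket is at least $(M/2-1)\log2-2\log L$, which is positive.
\end{proof}

\section{Small Codegree Moments}
\label{sec:moments}

From now on, assume that $Z_\sigma<2$. Define $\gamma:=Z_\theta-1$. Since $Z_\theta\leq2^{\theta/\sigma}$, we have
\begin{equation}\label{eq:gamma}
0\leq\gamma\leq M^{-2}.
\end{equation}
The gain from the twins will be proportional to $\gamma$, so we need to bound every error in terms of $\gamma$. Set
\[h(x):=u(x)-1,\qquad g(x,y):=\frac{f(x,y)}{u(x)}-1.\]
Then $\E h=0$, $h\geq-1/s$, $0\leq1+g\leq2L$ and $\E_yg(x,y)=0$ for all $x$. Define functions of $(x_1,\dots,x_n)$ by
\[\Gamma_n:=\E_y\prod_{l=1}^ng(x_l,y),\qquad\widetilde K_n:=\E_y\prod_{l=1}^n(1+g(x_l,y)),\qquad K_n:=\E_y\prod_{l=1}^nf(x_l,y).\]
Write $D:=\Gamma_2$, so that $K(x,x')=u(x)u(x')(1+D(x,x'))$. The first lemma uses the positivity of the odd moments of a positive semidefinite kernel, in the manner of Kelley and Meka~\cite{KM}.

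\begin{lem}\label{lem:even}
For every even $j$ with $2\leq j\leq\theta$, we have $\E h^j+\E D^j\leq2\gamma(j/\theta)^j$.
\end{lem}

\begin{proof}
Expand $K^\theta=\sum_j\binom\theta ju(x)^\theta u(x')^\theta D^j$. Every term has non-negative expectation, because
\[\E\big[u(x)^\theta u(x')^\theta D(x,x')^j\big]=\E_{y_1,\dots,y_j}\Big(\E_xu(x)^\theta\prod_lg(x,y_l)\Big)^2.\]
We discard the odd terms and use $(1-1/s)^{2\theta}\geq1/2$ to obtain
\[\gamma\geq(\E u^\theta)^2-1+\frac12\sum_{j\geq2\text{ even}}\binom\theta j\E D^j.\]
For odd $j$, the bound $h\geq-1/s$ gives $\binom\theta jh^j\geq-\frac12\binom\theta{j-1}h^{j-1}$. Since $\E h=0$, it follows that
\[\E u^\theta-1\geq\frac12\sum_{j\geq2\text{ even}}\binom\theta j\E h^j.\]
The lemma now follows from $(\E u^\theta)^2\geq\E u^\theta$ and $\binom\theta j\geq(\theta/j)^j$.
\end{proof}

\begin{lem}\label{lem:powers}
There is a constant $C_0=C_0(p)$ such that, if $2\leq n\leq3000$, if $U$ is $K_n-1$ or $\widetilde K_n-1$, and if $0\leq i\leq\theta/C_0$ is an integer, then
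\[\big\|(1+|U|)^i-1\big\|_2\leq C_0(i/\theta)\sqrt\gamma.\]
\end{lem}

\begin{proof}
For even $j$ and $n\geq2$,
\[\E\Gamma_n^j=\E_{y_1,\dots,y_j}\Big(\E_x\prod_lg(x,y_l)\Big)^n\leq(2L)^{j(n-2)}\,\E D^j.\]
Now $\widetilde K_n-1$ is a sum of fewer than $2^n$ functions $\Gamma_r$ with $2\leq r\leq n$, each evaluated on a subset of the variables. Also $K_n=\widetilde K_n\prod_lu(x_l)$. Therefore $\|U\|_j\leq C(\|h\|_j+\|D\|_j)$. By Lemma~\ref{lem:even}, $\E U^j\leq\gamma(Cj/\theta)^j$ for even $2\leq j\leq\theta$. So, if $2i\leq\theta$,
\[\big\|(1+|U|)^i-1\big\|_2\leq\sum_{j=1}^i\binom ij\|U^j\|_2\leq\sqrt\gamma\sum_{j=1}^i\Big(\frac{ei}j\Big)^j\Big(\frac{2Cj}\theta\Big)^j.\]
The last sum is geometric, and the result follows for large $C_0$.
\end{proof}

As $M$ is large, Lemma~\ref{lem:powers} applies to all $i\leq d$. For such $i$ and $2\leq n\leq3000$, it gives
\begin{equation}\label{eq:powers}
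\|K_n^i-1\|_2\leq C(i/\theta)\sqrt\gamma,\qquad\|\widetilde K_n^i-1\|_2\leq C\sqrt\gamma,\qquad\|\widetilde K_n^i\|_2\leq2.
\end{equation}
Taking $U=D$ and $i=\lfloor\theta/C_0\rfloor$ gives $\E(1+|D|)^i\leq2$. Since $|D|\leq C$, we have $\log(1+|D|)\geq|D|/C$. Hence there is a number $\lambda$ such that
\begin{equation}\label{eq:exp}
\lambda\geq\theta/C\qquad\text{and}\qquad\E e^{\lambda|D|}\leq2.
\end{equation}
The next lemma shows that correlations between three or more points are of smaller order than $D$. It relies on the symmetry of $f$.

\begin{lem}\label{lem:higher}
We have $\|\Gamma_3\|_2\leq C\theta^{-3/2}$, $\|\Gamma_{24}\|_2\leq C\sqrt\gamma\,\theta^{-12}$ and $|\E\Gamma_{24}|\leq C\gamma\theta^{-24}$.
\end{lem}

\begin{proof}
Put $R(y,y'):=\E_x(f(x,y)-u(x))(f(x,y')-u(x))$. As $u\geq1/2$,
\[\E\Gamma_n^2\leq4^n\,\E_{x_1,\dots,x_n}\Big(\E_y\prod_l(f(x_l,y)-u(x_l))\Big)^2=4^n\,\E R^n.\]
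Since $f$ is symmetric,
\[R(y,y')=K(y,y')-1-h(y)-h(y')-\E_x\big[(f(x,y)+f(x,y'))h(x)\big]+\E h^2.\]
Thus $\|R\|_{24}\leq C(\|h\|_{24}+\|D\|_{24})\leq C\gamma^{1/24}/\theta$ by Lemma~\ref{lem:even}. The first two bounds follow. For the third, note that $\E\Gamma_{24}=\E_y(\E_xg(x,y))^{24}$ and
\[\E_xg(x,y)=h(y)-\E_x\big[f(x,y)h(x)/u(x)\big].\]
Hence $|\E\Gamma_{24}|\leq C\,\E h^{24}$, and Lemma~\ref{lem:even} applies again.
\end{proof}

\section{The Lower Tail of a Common Neighbourhood}
\label{sec:tail}

Let $y_1,\dots,y_d$ be independent random points. For $0\leq i\leq d$, define
\[w_i(x):=\prod_{l=1}^i(1+g(x,y_l)),\qquad\Phi_i:=\E_xw_i(x).\]
One should think of $\Phi_i$ as the normalized size of the common neighbourhood of $y_1,\dots,y_i$. It is a martingale with $\Phi_0=1$, and it can be zero.

For a bounded function $\varphi$ of $n$ points and a function $w$ of one point, write
\[\varphi[w]:=\E_{x_1,\dots,x_n}\big[\varphi(x_1,\dots,x_n)w(x_1)\cdots w(x_n)\big].\]
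Let $\varphi^{\otimes r}$ be the product of $r$ copies of $\varphi$ on disjoint sets of variables. If $2\leq nr\leq3000$, then Cauchy--Schwarz and \eqref{eq:powers} give
\begin{equation}\label{eq:bracket}
\E\big(\varphi[w_i]\big)^r=\E\big[\varphi^{\otimes r}\widetilde K_{nr}^i\big]\leq2\|\varphi\|_2^r.
\end{equation}
The increment $\Phi_{i+1}-\Phi_i=\E_xw_i(x)g(x,y_{i+1})$ has conditional variance $D[w_i]$. By \eqref{eq:powers} and Lemma~\ref{lem:higher},
\begin{equation}\label{eq:increment}
\E(\Phi_{i+1}-\Phi_i)^{24}=\E\Gamma_{24}+\E\big[\Gamma_{24}(\widetilde K_{24}^i-1)\big]\leq C\gamma\theta^{-12}.
\end{equation}

We need two tail bounds. The first is strong when $\gamma$ is very small.

\begin{lem}\label{lem:relative}
For $1\leq i\leq d$, we have $\Prob(\Phi_i<1/2)\leq C\big(\gamma^6(i/\theta)^{12}+\gamma d^{-11}\big)$.
\end{lem}

\begin{proof}
By \eqref{eq:bracket} and Lemma~\ref{lem:even}, $\E(D[w_l])^{12}\leq C\gamma^6\theta^{-12}$ for each $l$. So Lemma~\ref{lem:Rosenthal}, Minkowski's Inequality and \eqref{eq:increment} yield
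\[\E(\Phi_i-1)^{24}\leq C\big(i^{12}\gamma^6\theta^{-12}+i\gamma\theta^{-12}\big).\]
Now apply Markov's Inequality.
\end{proof}

When $\gamma$ does not tend to zero with $d$, Lemma~\ref{lem:relative} is too weak for the Local Lemma. The second bound covers this range. Its proof adapts Lata\l a's argument for the Sherrington--Kirkpatrick model at high temperature (see~\cite[Section~1.4]{Talagrand}). We follow an exponential moment of $|D|$ at two points of the common neighbourhood, and we lower the exponent at every step. Define
\[\tau:=d^{-1/1000}.\]

\begin{lem}\label{lem:tail}
For $1\leq i\leq d$ and $\tau\leq t\leq1$, we have $\Prob(\Phi_i<t)\leq Ct^{9000}$.
\end{lem}

\begin{proof}
Put $k:=9000$ and $n:=k+2$. With $\lambda$ as in \eqref{eq:exp}, we have $\lambda\geq d$. Define
\[\rho:=\min\Big\{|D|,\frac{\log d}{10\lambda}\Big\},\qquad\varphi(x_1,x_2,x_3):=|\Gamma_3(x_1,x_2,x_3)|+(|D|-\rho)(x_1,x_2).\]
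Since $x^2\leq2e^x$ for $x\geq0$, \eqref{eq:exp} implies that $\E(|D|-\rho)^2\leq4\lambda^{-2}d^{-1/10}$. Together with Lemma~\ref{lem:higher}, this gives $\|\varphi\|_2\leq Cd^{-1.05}$.

Say that step $l\in\{0,\dots,d-1\}$ is \emph{regular} if
\[\varphi[w_l]\leq d^{-1.04}\qquad\text{and}\qquad|\Phi_{l+1}-\Phi_l|\leq\frac\tau{2n}.\]
By Markov's Inequality, \eqref{eq:bracket} with $r=1000$ and \eqref{eq:increment}, each condition fails with probability at most $Cd^{-10}$. So all steps are regular with probability at least $1-Cd^{-9}$.

If $\Phi_l>0$, let $\langle\cdot\rangle_l$ denote the average over independent points $x_1,x_2,x_3,x_4$ with density $w_l/\Phi_l$. We indicate arguments by subscripts, so that $\rho_{12}=\rho(x_1,x_2)$, for example. For a constant $C_1=C_1(p)$ to be chosen below, let
\[\lambda_l:=\lambda/5-C_1l,\qquad U_l:=\Phi_l^{-k}\big\langle e^{\lambda_l\rho_{12}}\big\rangle_l.\]
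As $M$ is large, $\lambda_l\geq0$ for all $l\leq d$. Hence $1\leq e^{\lambda_l\rho}\leq d^{0.02}$. We claim that, whenever $\Phi_l\geq\tau$,
\begin{equation}\label{eq:step}
\E_{y_{l+1}}\big[U_{l+1}\one_{\text{step $l$ is regular}}\big]\leq(1+1/d)U_l.
\end{equation}

To prove this, we may assume that $\varphi[w_l]\leq d^{-1.04}$. Write $\langle\cdot\rangle=\langle\cdot\rangle_l$, so that $\langle\varphi\rangle\leq\tau^{-3}d^{-1.04}=d^{-1.037}$. Put $g_j:=g(x_j,y_{l+1})$, $\xi:=\langle g_3\rangle$ and $E:=e^{\lambda_{l+1}\rho_{12}}$. Then $\Phi_{l+1}=(1+\xi)\Phi_l$ and
\[\Phi_l^kU_{l+1}=(1+\xi)^{-n}\big\langle E(1+g_1)(1+g_2)\big\rangle.\]
If the step is regular, then $|\xi|\leq1/(2n)$, and so $(1+\xi)^{-n}\leq1-n\xi+n^2\xi^2$. This quadratic is positive for all real $\xi$, so we may substitute it and then drop the indicator. We have $(1+g_1)(1+g_2)\leq4L^2$ and
\begin{align*}
\E_{y_{l+1}}\big[(1+g_1)(1+g_2)(1-ng_3)\big]&=1+D_{12}-n\big(D_{13}+D_{23}+\Gamma_3(x_1,x_2,x_3)\big),\\
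\E_{y_{l+1}}\xi^2&=\langle D_{34}\rangle.
\end{align*}
Therefore $\Phi_l^k$ times the left side of \eqref{eq:step} is at most
\[\langle E\rangle+C\big\langle E(\rho_{12}+\rho_{13}+\rho_{23}+\rho_{34})\big\rangle+Cd^{0.02}\langle\varphi\rangle.\]
The last term is at most $1/d$. For each $\rho'\in\{\rho_{13},\rho_{23},\rho_{34}\}$, the pair $(\rho_{12},\rho')$ is exchangeable under $\langle\cdot\rangle$. Averaging the inequality
\[\big(e^{\lambda_{l+1}\rho_{12}}-e^{\lambda_{l+1}\rho'}\big)(\rho_{12}-\rho')\geq0\]
thus shows that $\langle E\rho'\rangle\leq\langle E\rho_{12}\rangle$. With $C_1:=4C$, our bound is at most
\[\langle E(1+C_1\rho_{12})\rangle+1/d\leq\big\langle e^{\lambda_l\rho_{12}}\big\rangle+1/d\leq(1+1/d)\big\langle e^{\lambda_l\rho_{12}}\big\rangle.\]
This proves \eqref{eq:step}.

Let $T$ be the first $l$ with $\Phi_l<\tau$, or $T=\infty$ if there is none. Define $V_l:=U_{\min\{l,T\}}$ if all steps before $\min\{l,T\}$ are regular, and $V_l:=0$ otherwise. By \eqref{eq:step} and \eqref{eq:exp}, $\E V_i\leq(1+1/d)^iU_0\leq2e$. If all steps are regular and $\Phi_i<t$, then $\Phi_{\min\{i,T\}}<t$, and so $V_i>t^{-k}$. Hence $\Prob(\Phi_i<t)\leq2et^k+Cd^{-9}$. The lemma follows because $d^{-9}=\tau^k\leq t^k$.
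\end{proof}

\begin{cor}\label{cor:tail}
For $1\leq i\leq d$, we have $\Prob(\Phi_i<\tau)\leq C\gamma d^{-7}$. Moreover, the random variable
\[Y:=\one_{\Phi_i<1/2}+\one_{\tau\leq\Phi_i<1/2}\log(1/\Phi_i)\]
satisfies $\E Y\leq C(i/\theta)^2\gamma$.
\end{cor}

\begin{proof}
The first bound follows from Lemma~\ref{lem:relative} if $\gamma\leq d^{-2}$, and from Lemma~\ref{lem:tail} with $t=\tau$ otherwise.

For the second, Lemma~\ref{lem:tail} gives $\E Y^2\leq C$, and clearly $Y\leq1+\log d$. So, with $P:=\Prob(\Phi_i<1/2)$,
\[\E Y\leq\min\big\{C\sqrt P,\ (1+\log d)P\big\}.\]
If the first term in Lemma~\ref{lem:relative} is the larger one, then $\E Y\leq C\gamma^3(i/\theta)^6$. Otherwise, $\E Y\leq C\gamma d^{-10}$. Both bounds suffice, since $d^{-10}\leq\theta^{-2}$.
\end{proof}

\section{The Gain from Twins}
\label{sec:twins}

We bias each pair of twins by the probability density $\pi:=K^\theta/Z_\theta$ on $\Omega^2$. The weight of the pairs in the common neighbourhood of $y_1,\dots,y_i$ is then
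\[\Psi_i:=\E_z\Big[\pi(z)\prod_{l=1}^if(z,y_l)\Big]=\pi[u^iw_i],\]
and $\E\Psi_i=Z_{\theta+i}/Z_\theta$. The next lemma says that little is lost by moving a logarithm inside this expectation.

\begin{lem}\label{lem:local}
For $1\leq i\leq d$, we have $\Phi_i^2/4\leq\Psi_i\leq L^{2i}$ and
\[\E\big[\one_{\Phi_i\geq\tau}\log\Psi_i\big]\geq\log Z_{\theta+i}-\log Z_\theta-CM^{-1/2}(i/\theta)\gamma.\]
\end{lem}

\begin{proof}
The upper bound on $\Psi_i$ holds since $f\leq L$. For the lower bound, let $y_1',\dots,y_\theta'$ be further independent points. Then
\[Z_\theta\Psi_i=\E_{y_1',\dots,y_\theta'}\Big(\E_xu(x)^iw_i(x)\prod_lf(x,y_l')\Big)^2\geq\big(\E_xu(x)^{\theta+i}w_i(x)\big)^2\geq\Phi_i^2/2,\]
where the last step uses $u\geq1-1/s$. Also $Z_\theta\leq2$.

Next we bound $\E(\Psi_i-1)^2$. Write $\Psi_i-1=S_1+S_2$, where
\[S_1:=\big(\E_xu(x)^iw_i(x)\big)^2-1,\qquad S_2:=(\pi-1)[u^iw_i].\]
We have $\E S_1^2=\E K_4^i-2Z_i+1\leq\E K_4^i-1$. Put $U:=K_4-1$. By the symmetry of $f$ and Lemma~\ref{lem:even}, $\E U=\E u^4-1\leq C\,\E h^2\leq C\gamma\theta^{-2}$. A comparison of coefficients shows that
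\[(1+U)^i-1-iU\leq\big((1+|U|)^i-1\big)^2.\]
So Lemma~\ref{lem:powers} gives $\E S_1^2\leq C(i/\theta)^2\gamma$.

As $\E(\pi-1)=0$, \eqref{eq:powers} gives
\[\E S_2^2=\E\big[(\pi-1)^{\otimes2}(K_4^i-1)\big]\leq C\|\pi-1\|_2^2\,(i/\theta)\sqrt\gamma.\]
To estimate the norm, let $X:=K^{\theta/2}$. Then $\E(X-1)^2=Z_\theta-2Z_{\theta/2}+1\leq\gamma$ and $\E X^{10}=Z_{5\theta}<2$. By H\"older's Inequality,
\[\|\pi-1\|_2^2\leq\E(X^2-1)^2\leq\big(\E(X-1)^2\big)^{3/4}\big(\E(X+1)^{10}\big)^{1/4}\leq C\gamma^{3/4}.\]
Since $i/\theta\leq1/M$ and $\gamma^{1/4}\leq M^{-1/2}$ by \eqref{eq:gamma}, we conclude that
\begin{equation}\label{eq:variance}
\E(\Psi_i-1)^2\leq CM^{-1/2}(i/\theta)\gamma.
\end{equation}

The polynomial $q(x):=(x-1)-4(x-1)^2$ is at most $\log x$ for $x\geq1/16$, and at most $1/16$ for all $x$. Using $\Psi_i\geq\Phi_i^2/4$ and the variable $Y$ of Corollary~\ref{cor:tail}, we get
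\[\one_{\Phi_i\geq\tau}\log\Psi_i\geq q(\Psi_i)-2Y.\]
Take expectations, and apply \eqref{eq:variance}, Corollary~\ref{cor:tail} and $\E\Psi_i-1\geq\log\E\Psi_i$.
\end{proof}

We can now treat the case of a small codegree moment.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Write $\psi(t):=\log Z_t$ and $\beta':=\beta/(\beta-1)$. Let $(y_b:b\in B)$ be independent random points. For $a\in A$, let $\Phi^{(a)}$ and $\Psi^{(a)}$ be the variables $\Phi_{d_a}$ and $\Psi_{d_a}$ formed from the points $(y_b:b\in N_J(a))$. By \eqref{eq:Lambda}, H\"older's Inequality and Fubini's Theorem,
\begin{equation}\label{eq:Holder}
t(F,f)^{1/\beta}\,\|\pi\|_{\beta'}^{|A|}\geq\E\Big[\Lambda\prod_{a\in A}\pi(z_a)\Big]=\E\prod_{a\in A}\Psi^{(a)}.
\end{equation}

Let $\mathcal G$ be the event that $\Phi^{(a)}\geq\tau$ for all $a\in A$. By Corollary~\ref{cor:tail}, each of these conditions fails with probability at most $\eta:=C\gamma d^{-7}$. Each set $N_J(a)$ meets at most $d^3$ of the sets $N_J(a')$, so Lemma~\ref{lem:LLL} applies with $N=d^3$. It gives $\log\Prob(\mathcal G)\geq-4\eta|A|$. It also shows that conditioning on $\mathcal G$ changes the law of $(y_b:b\in N_J(a))$ by at most $4d^3\eta$ in total variation. By Lemma~\ref{lem:local}, $|\one_{\Phi^{(a)}\geq\tau}\log\Psi^{(a)}|\leq Cd$. Thus Jensen's Inequality, Lemma~\ref{lem:local} and the convexity of $\psi$ yield
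\begin{align*}
\log\E\prod_{a\in A}\Psi^{(a)}&\geq\log\Prob(\mathcal G)+\sum_{a\in A}\E\big[\log\Psi^{(a)}\bigm|\mathcal G\big]\\
&\geq\sum_{a\in A}\Big(\psi(\theta+d_a)-\psi(\theta)-CM^{-1/2}(d_a/\theta)\gamma-Cd^4\eta\Big)\\
&\geq|A|\Big(\psi(\theta+\delta)-\psi(\theta)-CM^{-1/2}(\delta/\theta)\gamma-C\gamma d^{-3}\Big).
\end{align*}

It remains to pay for the bias. We have $\log\|\pi\|_{\beta'}=\psi(\theta\beta')/\beta'-\psi(\theta)$. Since $\beta-1\geq2M\kappa$, \eqref{eq:delta} gives $\theta\beta'=\theta+\theta/(\beta-1)\leq\theta+\delta$. As $\psi(t)/t$ is non-decreasing,
\[\psi(\theta+\delta)-\frac{\psi(\theta\beta')}{\beta'}\geq\delta\cdot\frac{\psi(\theta\beta')}{\theta\beta'}\geq\frac\delta\theta\,\psi(\theta)\geq\frac{\delta\gamma}{2\theta}.\]
Substituting into \eqref{eq:Holder} and using $\delta\geq1$, we obtain
\[\frac{\log t(F,f)}{\beta|A|}\geq\frac{\delta\gamma}\theta\Big(\frac12-CM^{-1/2}-CMd^{-2}\Big)\geq\frac{\delta\gamma}{4\theta}.\]
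So $t(F,f)\geq1$, and equality forces $\gamma=0$. In that case, Lemma~\ref{lem:even} gives $h=0$ and $D=0$ almost everywhere. The integral operator with kernel $D$ is the product of the operator with kernel $g$ and its adjoint. Hence $g=0$, and $f=1$ almost everywhere.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. The other two results of the introduction are quick consequences.

\begin{proof}[Proof of Corollary~\ref{cor:tuple}]
Put $e_i:=e(F_i)\geq2$ and $q_i:=t(K_2,W_i)$. We claim that
\[\frac{t(F_i,W_i)}{e_ip_i^{e_i-1}}\geq\frac{p_i}{e_i}+q_i-p_i,\]
with equality only if $W_i=p_i$ almost everywhere. If $q_i<p_i/2$, then the right side is negative. Otherwise, Theorem~\ref{th:main} gives $t(F_i,W_i)\geq q_i^{e_i}$, with equality only for constant $W_i$. Also $q_i^{e_i}\geq p_i^{e_i}+e_ip_i^{e_i-1}(q_i-p_i)$, with equality only if $q_i=p_i$. This proves the claim. Now sum over $i$ and use $\sum_iq_i=\sum_ip_i=1$.
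\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:common}]
Let $m\geq m_0(1/4)$ be even. A regular graph $H$ has $\kappa(H)=1$, so we may apply Corollary~\ref{cor:tuple} with $k=2$, $p_1=p_2=1/2$ and $F_1=F_2=H[m]$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have made no attempt to optimize $m_0(p)$, and the value given by the proof is very large. The most natural next step is to remove the factor $\kappa(H)$. It appears because Sections~\ref{sec:entropy} and~\ref{sec:twins} map the two sides of $H$ in opposite orders. A graph with very different degrees may need the first method at some vertices and the second at others.

\begin{conj}
There is an absolute constant $m$ such that $H[m]$ is common for every bipartite graph $H$.
\end{conj}

The twins also keep us away from the boundary between the two cases. Without them, the codegree moment can be too small to pay for the entropy argument and too large for the estimates of Section~\ref{sec:moments}. A method for this range would be needed to answer the following question in our framework.

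\begin{ques}
Is every regular bipartite graph of sufficiently large degree common?
\end{ques}

Finally, $m_0(p)$ depends on $p$ because we use the bound $f\leq1/p$ throughout. In view of the counterexample in~\cite{OpenAI}, it would be interesting to know whether this dependence is necessary.

\begin{ques}
Is there an absolute constant $m$ such that, for every regular bipartite graph $H$, the graph $H[m]$ satisfies \eqref{eq:Sid} for all graphons $W$?
\end{ques}

\end{document}
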